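\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Integrality gaps for triangle covers and a counterexample to the $3/2$ conjecture for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the integrality gap for covering directed triangles by arcs is exactly the ratio achieved by the best rounding with random thresholds. This holds among all digraphs, and also among the digraphs that map homomorphically to any fixed digraph. As an application, we disprove the conjecture of McDonald, Puleo and Tennenhouse (2020) that the covering number of directed triangles is at most $3/2$ times their packing number. The ratio can exceed any constant smaller than $41/27$, even in dense oriented graphs. We also lower the asymptotic upper bound of Cooper, Grzesik, Kabela and Kr\'al' (2022) from $9/5$ to $5/3$, and that of Yuster (2024) for directed $k$-cycles from $2k/3$ to $5k/9$. Finally, we prove that the best asymptotic constant in Tuza's problem for tripartite graphs is $3/2$.
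\end{abstract}

\section{Introduction}

Let $D$ be a digraph with vertex set $V(D)$ and arc set $E(D)$. By a {\it triangle} of $D$ we mean a directed cycle of length three. The {\it packing number} $\nu(D)$ is the largest number of pairwise arc-disjoint triangles, and the {\it covering number} $\tau(D)$ is the least size of a set of arcs meeting every triangle. A {\it fractional cover} is a function $g:E(D)\to[0,1]$ whose sum over each triangle is at least $1$, and $\tau^*(D)$ is the minimum of $\sum_e g(e)$ over all fractional covers. Thus $\nu(D)\le\tau^*(D)\le\tau(D)$. We use the same symbols for triangles of undirected graphs.

Tuza conjectured that $\tau\le2\nu$ for undirected graphs, and in \cite{Tuza} he asked for the corresponding bound for digraphs. McDonald, Puleo and Tennenhouse \cite{MPT} proved that $\tau(D)<2\nu(D)$ whenever $D$ has a triangle, and proposed the following sharp form.

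\begin{conj}[\cite{MPT}]\label{c:mpt}
Every digraph $D$ satisfies $\tau(D)\le\frac32\nu(D)$.
\end{conj}

The rotational tournament on five vertices has $\tau=3$ and $\nu=2$, so the constant cannot be lowered. The main progress towards the conjecture is due to Cooper, Grzesik, Kabela and Kr\'al'.

\begin{thm}[\cite{CGKK}]\label{t:cgkk}
Every digraph $D$ satisfies $\tau(D)\le\frac95\tau^*(D)$. If $D$ has $n$ vertices and no parallel arcs, then $\tau(D)\le\frac95\nu(D)+o(n^2)$.
\end{thm}

They also gave two families of dense digraphs in which $\tau/\nu$ tends to $3/2$. Yuster \cite{Yuster} proved analogues of Theorem \ref{t:cgkk} for longer directed cycles.

The constant $3/2$ is familiar from hypergraphs. Lov\'asz \cite{Lovasz} proved that the covering number of a $3$-partite $3$-uniform hypergraph is at most $3/2$ times its fractional covering number. His proof can be phrased as a rounding with random thresholds, and Aharoni, Holzman and Krivelevich \cite{AHK} showed that the bound is sharp. However, examples for hypergraphs do not directly give examples for graphs. The edges of a hypergraph may be prescribed at will, whereas a graph containing some prescribed triangles usually contains many others, and these spoil the fractional cover.

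Our main result (Theorem \ref{t:general}) overcomes this difficulty. We remove the unwanted triangles with an arbitrarily small loss, and conclude that threshold rounding is optimal for triangle covers. The search for digraphs with large $\tau/\tau^*$ is thereby reduced to an inequality about random thresholds. We prove such an inequality and deduce that Conjecture \ref{c:mpt} is false, even if an error of $o(n^2)$ is allowed (Theorem \ref{t:main}). An explicit choice of thresholds also improves Theorem \ref{t:cgkk} (Proposition \ref{p:upper}).

Threshold schemes are defined in Section \ref{subsec:notation}. Section \ref{subsec:general} contains the general theorem and its corollaries, and Section \ref{subsec:directed} contains the numerical bounds for digraphs, with a comparison to earlier work. Section \ref{sec:prel} collects the tools we need. All the new results are proved in Section \ref{sec:proof}.

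\subsection{Notation}\label{subsec:notation}

Digraphs are finite and have no loops, but parallel and antiparallel arcs are allowed. A digraph is {\it simple} if it has no parallel arcs, and {\it oriented} if any two vertices are joined by at most one arc in total. We write a triangle as the triple $(e,h,f)$ of its arcs in cyclic order. A {\it homomorphism} $D\to H$ sends vertices to vertices and arcs to arcs, preserving tails and heads. As $H$ has no loops, it sends triangles to triangles. Let $\vec C_3$ be the directed triangle. Let $K_L$ be the simple digraph on $[L]:=\{1,\dots,L\}$ with all $L(L-1)$ arcs.

A {\it threshold scheme} on a digraph $H$ is a random vector $T\in[0,1]^{E(H)}$ such that
\begin{equation}\label{e:scheme}
T_e+T_h+T_f\le1\qquad\text{for every triangle $(e,h,f)$ of $H$.}
\end{equation}
We say that $T$ has {\it rate} $c$ if
\begin{equation}\label{e:rate}
\bP(T_e\le x)\le cx\qquad\text{for all $e\in E(H)$ and $x\in[0,1]$.}
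\end{equation}
Let $\kappa(H)$ be the infimum of the rates of threshold schemes on $H$. Thresholds that are uniform on $[0,1/3]$ show that $\kappa(H)\le3$. A scheme restricts to any subdigraph, so $\kappa(K_L)$ is nondecreasing in $L$. We put
$$\kappa:=\lim_{L\to\infty}\kappa(K_L).$$

\begin{rmk}\label{r:c3}
Condition \eqref{e:rate} implies that $c\ge1$ and $\bE T_e\ge\int_0^{1/c}(1-cx)\,dx=1/(2c)$. Hence $\kappa(H)\ge3/2$ whenever $H$ has a triangle. On the other hand, if $U$ is uniform on $[0,1]$, then
$$T_1=\tfrac23U,\qquad T_2=\tfrac23\big((U+\tfrac12)\bmod 1\big),\qquad T_3=1-T_1-T_2$$
are all uniform on $[0,2/3]$. Therefore $\kappa(\vec C_3)=3/2$.
\end{rmk}

\subsection{Thresholds and integrality gaps}\label{subsec:general}

Part (i) of the next theorem is the usual threshold argument (see \cite{Lovasz, AHK}). Our contribution is part (ii), which says that this argument loses nothing.

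\begin{thm}\label{t:general}
Let $H$ be a digraph containing a triangle.
\begin{enumerate}
\item[(i)] If there is a homomorphism $D\to H$, then $\tau(D)\le\kappa(H)\tau^*(D)$.
\item[(ii)] Let $1\le c<\kappa(H)$. There is $\beta>0$ such that, for every sufficiently large $n$, some oriented graph $G$ on $n$ vertices has a homomorphism to $H$ and satisfies
$$\tau(G)\ge c\,\tau^*(G)+\beta n^2.$$
\end{enumerate}
\end{thm}

Letting $H=K_L$ identifies the best possible constant in both parts of Theorem \ref{t:cgkk}.

\begin{cor}\label{cor:kappa}
The supremum of $\tau(D)/\tau^*(D)$ over all digraphs containing a triangle is $\kappa$. Moreover, $\kappa$ is the least constant $c$ such that $\tau(D)\le c\,\nu(D)+o(n^2)$ for simple digraphs $D$ on $n$ vertices.
\end{cor}

The case $H=\vec C_3$ concerns undirected tripartite graphs. For these, Haxell and Kohayakawa \cite{HK} proved that $\tau\le(2-\varepsilon)\nu$ with $\varepsilon>0.044$, and gave an example with ratio $5/4$. Szestopalow \cite{Sz} improved the upper bound to $\tau\le1.87\nu$. We show that no constant below $3/2$ is possible, and that this is the exact answer for dense graphs.

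\begin{cor}\label{cor:tripartite}
For every $c<3/2$ there is a tripartite graph with $\tau>c\nu$. The least constant $c$ such that $\tau(G)\le c\,\nu(G)+o(n^2)$ for tripartite graphs $G$ on $n$ vertices is $3/2$.
\end{cor}

To prove Theorem \ref{t:general}(ii), we first use a separation argument, of the kind in Carr and Vempala \cite{CV}, to find a weighted example in which only some of the triangles have to be covered. We then destroy the other triangles, treating the vertices over one vertex of $H$ at a time. This organisation resembles the partite construction of Ne\v set\v ril and R\"odl \cite{NR}, but we have to preserve the cost of a cover instead of a Ramsey property. Each step is analysed with the weak regularity lemma of Frieze and Kannan \cite{FK}. Random blow-ups and regularity were used earlier by Baron and Kahn \cite{BK} to construct dense examples for the undirected problem.

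\subsection{Directed triangles and cycles}\label{subsec:directed}

By Corollary \ref{cor:kappa} and Remark \ref{r:c3}, Conjecture \ref{c:mpt} would imply that $\kappa=3/2$. We show that this is not the case.

\begin{thm}\label{t:main}
We have $\kappa\ge41/27$. Hence, for every $1\le c<41/27$, there is $\beta>0$ such that, for every sufficiently large $n$, some oriented graph $G$ on $n$ vertices satisfies
$$\tau(G)\ge c\,\tau^*(G)+\beta n^2\ge c\,\nu(G)+\beta n^2.$$
In particular, Conjecture \ref{c:mpt} is false.
\end{thm}

The idea is as follows. In a scheme of rate $3/2$ on $K_L$, every threshold is uniform on $[0,2/3]$ and \eqref{e:scheme} always holds with equality. This forces the threshold of the arc $ij$ to have the form $1/3+X_i-X_j$. But the difference of two independent, identically distributed variables is never uniform on an interval, and this becomes an obstruction when $L$ is large. The proof makes this observation quantitative.

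Thresholds of the same form give a good upper bound, and they work for cycles of every length. Let $\nu_k$, $\tau_k$ and $\tau_k^*$ be defined like $\nu$, $\tau$ and $\tau^*$, with directed $k$-cycles in place of triangles.

\begin{prop}\label{p:upper}
Fix $k\ge3$. Every digraph $D$ satisfies $\tau_k(D)\le\frac{5k}9\tau_k^*(D)$. If $D$ is simple and has $n$ vertices, then $\tau_k(D)\le\frac{5k}9\nu_k(D)+o(n^2)$. In particular, $\kappa\le5/3$.
\end{prop}

The constants obtained in \cite{Yuster} are $2k/3$ for $k\ge4$ and $25/8$ for $k=5$, and it is shown there that no constant below $k/2$ is possible. For the least $c$ in an inequality of the form $\tau\le c\nu+o(n^2)$, the situation is now the following:
\begin{align*}
&c=\tfrac32 &&\text{for triangles in tripartite graphs,}\\
\tfrac{41}{27}\le{}&c=\kappa\le\tfrac53 &&\text{for directed triangles,}\\
\tfrac k2\le{}&c\le\tfrac{5k}9 &&\text{for directed $k$-cycles, $k\ge4$.}
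\end{align*}

\begin{rmk}
We do not determine the numerical value of $\kappa$. Nor do we determine the supremum of $\tau/\nu$ when no error term is allowed. By Corollary \ref{cor:kappa} and \cite{MPT}, it lies between $\kappa$ and $2$. Our counterexamples are very large, and we have not tried to make them small.
\end{rmk}

\section{Preliminaries}\label{sec:prel}

Let $X,Y$ be nonempty finite sets and let $R:X\times Y\to\bR$. With $u,u'\in X$ and $v,v'\in Y$ independent and uniform, define
$$\cut{R}:=\max_{\phi,\psi}\big|\bE\,R(u,v)\phi(u)\psi(v)\big|,\qquad
Q(R):=\bE\,R(u,v)R(u,v')R(u',v)R(u',v').$$
The maximum is over all $\phi:X\to[0,1]$ and $\psi:Y\to[0,1]$, and it is attained at indicator functions. The quantity $\cut{R}$ is the {\it cut norm} of $R$. The next two propositions are standard (see \cite{Lbook}), and we recall their short proofs.

\begin{prop}\label{p:cut}
\begin{enumerate}
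\item[(a)] Let $Z_1,\dots,Z_r$ be independent and uniform on finite sets, with $Z_1\in X$ and $Z_2\in Y$. Let $\Phi$ be a product of $[0,1]$-valued functions of these variables, none of which depends on both $Z_1$ and $Z_2$. Then $|\bE\,R(Z_1,Z_2)\Phi|\le\cut{R}$.
\item[(b)] If $|R|\le1$, then $\cut{R}^4\le Q(R)\le4\cut{R}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), condition on $Z_3,\dots,Z_r$. The first inequality in (b) follows from two applications of the Cauchy--Schwarz inequality. For the second, condition on $u',v'$ and split $R(\cdot,v')$ and $R(u',\cdot)$ into their positive and negative parts.
\end{proof}

Given partitions of $X$ and $Y$, we write $\overline R$ for the function obtained by averaging $R$ over each product of two parts.

\begin{prop}[Weak regularity lemma; \cite{FK}]\label{p:reg}
Let $(V_b)$ be a finite family of nonempty finite sets. For $i\in[r]$, let $R_i:V_{b_i}\times V_{c_i}\to[0,1]$, where $b_i\ne c_i$. For every $\xi>0$, each $V_b$ can be partitioned into at most $2^{r/\xi^2}$ parts so that $\cut{R_i-\overline{R_i}}\le\xi$ for all $i$.
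\end{prop}

\begin{proof}
Start with the trivial partitions. If two sets $S\subseteq V_{b_i}$ and $S'\subseteq V_{c_i}$ witness $\cut{R_i-\overline{R_i}}>\xi$, refine the two partitions by $S$ and $S'$. This at most doubles their sizes, and it increases $\sum_j\bE\,\overline{R_j}^{\,2}$ by more than $\xi^2$. That sum always lies in $[0,r]$, so there are at most $r/\xi^2$ steps.
\end{proof}

By linear programming duality, $\tau_k^*$ equals the fractional packing number. We use the following directed version of a theorem of Haxell and R\"odl \cite{HR}, but only for the upper bounds that involve an error term.

\begin{prop}[Nutov and Yuster \cite{NY}]\label{p:ny}
For fixed $k\ge3$, every simple digraph $D$ on $n$ vertices satisfies $\tau_k^*(D)\le\nu_k(D)+o(n^2)$.
\end{prop}

\section{Proofs}\label{sec:proof}

\subsection{Proofs of the results in Section \ref{subsec:general}}

A {\it labelled digraph} is a triple $\bD=(D,g,w)$, where $D$ is a digraph with at least one arc, $g:E(D)\to[0,1]$ gives the {\it labels}, and $w:E(D)\to(0,\infty)$ gives the {\it weights}. A triangle is {\it long} if its labels sum to at least $1$, and {\it short} otherwise. Writing $w(F)=\sum_{e\in F}w(e)$, put
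$$\val(\bD):=\sum_{e\in E(D)}w(e)g(e),\qquad
\cov(\bD):=\min\{w(F)\mid F\subseteq E(D)\text{ meets every long triangle}\}.$$
Note that $g$ is a fractional cover exactly when there are no short triangles.

\begin{lem}\label{l:dual}
If $1\le c<\kappa(H)$, then there is a labelled digraph $\bD=(D,g,w)$ with a homomorphism $D\to H$ such that $\cov(\bD)>c\val(\bD)$.
\end{lem}

\begin{proof}
Choose a positive integer $m$ with $c(m+2)/m<\kappa(H)$. Obtain $D$ from $H$ by replacing each arc $e$ by parallel arcs $(e,0),\dots,(e,m)$, and set $g(e,j)=j/m$. Let $\mathcal C\subseteq\bR^{E(D)}$ consist of the vectors that dominate, coordinatewise, a convex combination of indicator vectors of sets meeting every long triangle. This set is closed and convex.

Suppose that $cg\in\mathcal C$. Then there is a random set $F$ meeting every long triangle such that $\bP((e,j)\in F)\le cj/m$ for all $e$ and $j$. Almost surely $F$ contains no arc $(e,0)$, so we may define
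$$J_e:=\max\{j\mid(e,j)\notin F\},\qquad T_e:=\frac{J_e+U}{m+2},$$
where $U$ is uniform on $[0,1]$ and independent of $F$. If $(e,h,f)$ is a triangle of $H$, then the arcs $(e,J_e)$, $(h,J_h)$, $(f,J_f)$ form a triangle disjoint from $F$, which must be short. Thus $J_e+J_h+J_f\le m-1$, and \eqref{e:scheme} holds.

For an integer $0\le j\le m$ we have $\bP(J_e+U\le j)=\bP(J_e<j)\le cj/m$. The distribution function of $J_e+U$ is linear between consecutive integers, and $c\ge1$. Hence $\bP(J_e+U\le z)\le cz/m$ for all $z\ge0$. So $T$ has rate $c(m+2)/m<\kappa(H)$, a contradiction.

Therefore $cg\notin\mathcal C$, and some vector $w$ satisfies $\langle w,cg\rangle<\inf_{x\in\mathcal C}\langle w,x\rangle$. Since $\mathcal C$ is closed under increasing coordinates, $w\ge0$. In particular, $c\langle w,g\rangle<w(F)$ for each of the finitely many sets $F$ that meet every long triangle. A small perturbation makes $w$ positive and preserves these inequalities.
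\end{proof}

Let $\pi:D'\to D$ be a homomorphism that is surjective on arcs. We say that a vertex or an arc of $D'$ lies {\it over} its image. Give each arc over $e$ the label $g(e)$ and the weight $w(e)/|\pi^{-1}(e)|$. We call the resulting labelled digraph $\bD'$ a {\it lift} of $\bD$. Clearly $\val(\bD')=\val(\bD)$, and the total weight is unchanged. A triangle of $D'$ is long if and only if its image is long.

The next lemma is the main step.

\begin{lem}\label{l:lift}
Let $\bD=(D,g,w)$ be a labelled digraph of total weight $W$, and let $\varepsilon>0$. Let $I\subseteq V(D)$ span no arc, and assume that $I=\emptyset$ or that $D$ is oriented. Then $\bD$ has an oriented lift $\bD'$ such that
\begin{enumerate}
\item[(a)] no short triangle of $\bD'$ has a vertex over $I$;
\item[(b)] $\cov(\bD')\ge\cov(\bD)-\varepsilon$.
\end{enumerate}
If $I=\emptyset$, then for every sufficiently large $n$ there is such a lift with $n|V(D)|$ vertices in which all weights are $(1+o(1))\,2W/n^2$.
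\end{lem}

\begin{proof}
We use parameters $\delta,\xi\in(0,1)$ and positive integers $s,n$, which will be chosen in this order. Set
$$p_e:=\frac{w(e)}{2W},\qquad p:=\min_{e\in E(D)}p_e,\qquad M:=2^{|E(D)|/\xi^2}.$$
A term $o(1)$ tends to $0$ as $n\to\infty$ with $\bD,I,\delta,\xi,s$ fixed, uniformly in all other choices. Let $B=V(D)\setminus I$, and let $E_B$ be the set of arcs with both ends in $B$. For $a\in I$, let $E_a$ be the set of arcs incident with $a$. For $e\in E_a$, let $b(e)\in B$ be the other end of $e$.

\medskip\noindent{\it The vertices over $B$.}
Take disjoint sets $V_b$ of size $n$, for $b\in B$. Independently for each unordered pair $\{u,v\}$ with $u\in V_b$, $v\in V_c$ and $b\ne c$, select at most one of the arcs of $D$ between $b$ and $c$, the arc $e$ being selected with probability $p_e$. This is possible because $\sum_ep_e=1/2$. If $e$ is selected, join $u$ and $v$ by a copy of $e$, with the same direction.

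For an arc $e\in E_B$ from $b$ to $c$, let $\Gamma_e:V_b\times V_c\to\{0,1\}$ indicate the copies of $e$. By Hoeffding's inequality and a union bound over the $4^n$ pairs of subsets,
$$\bP\big(\cut{\Gamma_e-p_e}>n^{-1/4}\big)\le2\cdot4^n\exp(-2n^{3/2}).$$
For large $n$ we can therefore fix an outcome in which
\begin{equation}\label{e:quasi}
\cut{\Gamma_e-p_e}\le n^{-1/4}\qquad\text{for all }e\in E_B.
\end{equation}
There are then $(p_e+o(1))n^2$ copies of $e$. This gives the assertion about the weights when $I=\emptyset$.

\medskip\noindent{\it The vertices over $I$.}
A {\it sample} for $a\in I$ is an array $\sigma=(\sigma_{e,i})_{e\in E_a,\,i\in[s]}$ with $\sigma_{e,i}\in V_{b(e)}$. We write each triangle through $a$ as $(e,h,f)$, where $e$ leaves $a$ and $f$ enters $a$. Then $h\in E_B$. Call $\sigma$ {\it admissible} if its entries are distinct and
\begin{equation}\label{e:adm}
\Gamma_h(\sigma_{e,i},\sigma_{f,j})=0\quad\text{for every short triangle $(e,h,f)$ through $a$ and all $i,j\in[s]$.}
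\end{equation}
Admissible samples exist for large $n$, by the first assertion of Claim \ref{cl:trace} below. For each $a\in I$ and each admissible sample $\sigma$ for $a$, add a vertex $a_\sigma$ over $a$, and join it to every $\sigma_{e,i}$ by a copy of $e$.

This defines an oriented lift $\bD'$, and (a) follows from \eqref{e:adm}. It remains to prove (b).

\medskip\noindent{\it Projecting a cover.}
Let $F'$ be a set of weight $\cov(\bD')$ that meets every long triangle of $\bD'$. Let $\theta_e$ be the proportion of the arcs over $e$ that belong to $F'$, so that
$$\cov(\bD')=\sum_{e\in E(D)}w(e)\theta_e.$$
For $e\in E_B$, let $\Lambda_e\le\Gamma_e$ indicate the copies of $e$ that are not in $F'$. By Proposition \ref{p:reg}, we can partition each $V_b$ into at most $M$ parts so that
\begin{equation}\label{e:reg}
\cut{\Lambda_e-\overline{\Lambda_e}}\le\xi\qquad\text{for all }e\in E_B.
\end{equation}
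For a part $X$, put $\mu(X)=|X|/n$.

Choose a uniform vertex $v_b\in V_b$ for every $b\in B$, and a uniform admissible sample for every $a\in I$, all independently. Suppose that $\sigma$ is the sample chosen for $a$. For $e\in E_a$ and a part $X$ of $V_{b(e)}$, put
$$\rho_e(X):=\frac1s\,\big|\{i\in[s]\mid\sigma_{e,i}\in X\text{ and the arc joining $a_\sigma$ and $\sigma_{e,i}$ is not in $F'$}\}\big|.$$
Define a random set $F\subseteq E(D)$ by the following two rules.
\begin{itemize}
\item An arc $e\in E_B$ from $b$ to $c$ is in $F$ if and only if $\overline{\Lambda_e}(v_b,v_c)<\delta p_e$.
\item An arc $e\in E_a$ is in $F$ if and only if $\rho_e(X)<\delta\mu(X)$, where $X$ is the part containing $v_{b(e)}$.
\end{itemize}
If $F$ meets every long triangle, then $\cov(\bD)\le w(F)$. In any case $\cov(\bD)\le W$. Let $N$ be the number of long triangles of $\bD$. Claims \ref{cl:cost} and \ref{cl:cover}, whose proofs close this subsection, now give
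\begin{align*}
\cov(\bD)&\le\bE\,w(F)+W\,\bP(F\text{ misses some long triangle})\\
&\le\cov(\bD')+W\Big(\delta+\sqrt{M/s}\Big)+\frac{WN}{(\delta p)^3}\Big(3\xi+(4\xi+2/s)^{1/4}\Big)+o(1).
\end{align*}
Choose $\delta$ small, then $\xi$ small (which fixes $M$), and then $s$ large. For all sufficiently large $n$, the right-hand side is at most $\cov(\bD')+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
(i) Let $\pi:D\to H$ be a homomorphism, let $g$ be an optimal fractional cover of $D$, and let $T$ be a scheme of rate $c$ on $H$. Put $F=\{e\mid g(e)\ge T_{\pi(e)}\}$. By \eqref{e:scheme}, the sum of $g$ over a triangle disjoint from $F$ would be less than $1$. So $F$ meets every triangle. By \eqref{e:rate}, $\tau(D)\le\bE|F|\le c\,\tau^*(D)$. Now take the infimum over $c$.

(ii) Take $\bD$ from Lemma \ref{l:dual}. Let $x_1,\dots,x_L$ be its vertices, let $W$ be its total weight, and put
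$$\Delta:=\cov(\bD)-c\val(\bD)>0.$$
We apply Lemma \ref{l:lift} a total of $L+2$ times in succession, each time with $\varepsilon=\Delta/(2L+4)$. The first application has $I=\emptyset$ and makes the digraph oriented. Then, for $i=1,\dots,L$, we let $I$ be the set of all current vertices that map to $x_i$. This set spans no arc, because $D$ has no loops. After this step, no short triangle has a vertex that maps to $x_i$. This remains true in all later lifts, since short triangles map to short triangles. Thus no short triangle is left after these $L$ steps.

Let $r$ be the number of vertices at this point. The last application has $I=\emptyset$ and any sufficiently large $n$. It produces an oriented graph $G$ on $rn$ vertices with a homomorphism to $H$. Its labels form a fractional cover, and all its weights are $(1+o(1))\,2W/n^2$. Over the whole process, $\val$ has not changed and $\cov$ has decreased by at most $\Delta/2$. Hence
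$$\tau(G)\ge\frac{n^2}{2W}\Big(\cov(\bD)-\frac\Delta2-o(1)\Big),\qquad
\tau^*(G)\le\frac{n^2}{2W}\big(\val(\bD)+o(1)\big).$$
So $\tau(G)-c\,\tau^*(G)\ge\Delta n^2/(8W)$ for large $n$. The numbers $r$, $W$ and $\Delta$ do not depend on $n$. Adding fewer than $r$ isolated vertices gives examples of every sufficiently large order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
Every digraph has a homomorphism to some $K_L$ with $L\ge3$. So $\tau\le\kappa\tau^*$ by Theorem \ref{t:general}(i), and Proposition \ref{p:ny} gives $\tau\le\kappa\nu+o(n^2)$ for simple digraphs. If $1\le c<\kappa$, then $c<\kappa(K_L)$ for some $L\ge3$. Theorem \ref{t:general}(ii) and the inequality $\nu\le\tau^*$ show that neither bound holds with $c$ in place of $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tripartite}]
Direct the edges of a tripartite graph cyclically between its three parts. This gives an oriented graph with a homomorphism to $\vec C_3$, and every such oriented graph arises in this way. The triangles of the graph are exactly the directed triangles of its orientation. Since $\kappa(\vec C_3)=3/2$ by Remark \ref{r:c3}, the result follows from Theorem \ref{t:general} and Proposition \ref{p:ny}.
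\end{proof}

We now prove the three claims, keeping the notation from the proof of Lemma \ref{l:lift}. The {\it trace} of a sample $\sigma$ for $a$ consists of
\begin{itemize}
\item the part containing $\sigma_{e,i}$, for all $e\in E_a$ and $i\in[s]$, and
\item the value $\Lambda_h(\sigma_{e,i},\sigma_{f,j})$, for all long triangles $(e,h,f)$ through $a$ and all $i,j\in[s]$.
\end{itemize}
The number of possible traces is bounded independently of $n$. Although admissible samples may be rare, the next claim shows that they cannot be recognised from their traces.

\begin{claim}\label{cl:trace}
Let $\sigma$ be uniform among all samples for $a\in I$. Then $\sigma$ is admissible with probability $q+o(1)$, where $q>0$ does not depend on $n$. Conditioning on admissibility changes the law of the trace by $o(1)$ in total variation.
\end{claim}

\begin{proof}
The entries of $\sigma$ are independent, and they are distinct with probability $1-o(1)$. The indicator of \eqref{e:adm} is the product of the factors $1-\Gamma_h(\sigma_{e,i},\sigma_{f,j})$ over the short triangles $(e,h,f)$ through $a$ and all $i,j\in[s]$. Let $q>0$ be the corresponding product of the constants $1-p_h$.

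Let $\Phi$ be either the constant $1$ or the indicator that the trace equals a given value. In the second case, $\Phi$ is a product of indicators. Each of them depends on a single entry, or on a pair $(\sigma_{e,i},\sigma_{f,j})$ that comes from a long triangle. Since $I\ne\emptyset$, the digraph $D$ is oriented, so two arcs $e,f\in E_a$ lie in at most one common triangle. Consequently, if a pair of entries occurs in a factor $1-\Gamma_h$, then no other factor of either product depends on both of them.

By Proposition \ref{p:cut}(a) and \eqref{e:quasi}, we may therefore replace the factors $1-\Gamma_h$ by $1-p_h$ one at a time, changing the expectation by at most $n^{-1/4}$ at each step. The number of factors does not depend on $n$, so
$$\bE\big(\Phi\cdot\mathbf 1[\sigma\text{ is admissible}]\big)=q\,\bE\Phi+o(1).$$
The case $\Phi=1$, which does not involve $F'$, is the first assertion. For the second, divide by the probability of admissibility and sum the errors over the boundedly many traces.
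\end{proof}

\begin{claim}\label{cl:cost}
For every $e\in E(D)$, we have $\bP(e\in F)\le\theta_e+\delta+\sqrt{M/s}+o(1)$.
\end{claim}

\begin{proof}
First let $e\in E_B$. The products of parts on which $\overline{\Lambda_e}<\delta p_e$ contribute at most $\delta p_e$ to $\bE\Lambda_e$. Any other product $X\times Y$ contributes at most $p_e\mu(X)\mu(Y)+n^{-1/4}$, by \eqref{e:quasi} and because $\Lambda_e\le\Gamma_e$. Hence
$$(1-\theta_e)(p_e+o(1))=\bE\Lambda_e\le\delta p_e+p_e\,\bP(e\notin F)+M^2n^{-1/4},$$
which gives the bound.

Now let $e\in E_a$. For a sample $\sigma$ and a part $X$ of $V_{b(e)}$, let $\widehat\mu(X)$ be the proportion of indices $i\in[s]$ with $\sigma_{e,i}\in X$. Put $\zeta(\sigma)=\sum_X|\widehat\mu(X)-\mu(X)|$. If $\sigma$ is uniform among all samples, then
$$\bE\zeta\le\sum_X\sqrt{\mu(X)/s}\le\sqrt{M/s}.$$
Since $\zeta\le2$ is a function of the trace, Claim \ref{cl:trace} gives $\bE\zeta\le\sqrt{M/s}+o(1)$ for a uniform admissible sample. For such a sample, $\rho_e(X)\le\widehat\mu(X)$, and so
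$$\sum_X\rho_e(X)\le\delta+\sum_{X:\ \rho_e(X)\ge\delta\mu(X)}\widehat\mu(X)\le\delta+\bP(e\notin F\mid\sigma)+\zeta(\sigma).$$
Each vertex $a_\sigma$ is incident with exactly $s$ arcs over $e$. Thus the left-hand side has expectation $1-\theta_e$, and the bound follows.
\end{proof}

\begin{claim}\label{cl:cover}
Every long triangle of $\bD$ is disjoint from $F$ with probability at most
$$(\delta p)^{-3}\big(3\xi+(4\xi+2/s)^{1/4}\big)+o(1).$$
\end{claim}

\begin{proof}
Suppose first that the triangle $(e,h,f)$ has its vertices $b,c,d$ in $B$, in this cyclic order. The set $F'$ meets every triangle over it, so $\Lambda_e(v_b,v_c)\Lambda_h(v_c,v_d)\Lambda_f(v_d,v_b)$ is identically zero. Three applications of Proposition \ref{p:cut}(a), together with \eqref{e:reg}, give
$$\bE\,\overline{\Lambda_e}(v_b,v_c)\,\overline{\Lambda_h}(v_c,v_d)\,\overline{\Lambda_f}(v_d,v_b)\le3\xi.$$
If $e,h,f\notin F$, then this product is at least $(\delta p)^3$. Markov's inequality finishes this case.

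Suppose now that $(e,h,f)$ passes through $a\in I$. Put $R=\overline{\Lambda_h}-\Lambda_h$, so that $|R|\le1$. For a sample $\sigma$, define $R_\sigma:[s]\times[s]\to\bR$ by $R_\sigma(i,j)=R(\sigma_{e,i},\sigma_{f,j})$. In the average defining $Q(R_\sigma)$, the terms with a repeated row or column have total weight at most $2/s$. So, if $\sigma$ is uniform among all samples, Proposition \ref{p:cut}(b) and \eqref{e:reg} give
$$\big(\bE\cut{R_\sigma}\big)^4\le\bE\,Q(R_\sigma)\le Q(R)+2/s\le4\xi+2/s.$$
The matrix $R_\sigma$ is determined by the trace. By Claim \ref{cl:trace}, a uniform admissible sample therefore satisfies
\begin{equation}\label{e:sample}
\bE\cut{R_\sigma}\le(4\xi+2/s)^{1/4}+o(1).
\end{equation}

Fix an admissible $\sigma$. Let $\phi(i)$ indicate that the arc from $a_\sigma$ to $\sigma_{e,i}$ is not in $F'$, and let $\psi(j)$ indicate that the arc from $\sigma_{f,j}$ to $a_\sigma$ is not in $F'$. As $F'$ meets every long triangle, $\phi(i)\psi(j)\Lambda_h(\sigma_{e,i},\sigma_{f,j})=0$ for all $i,j$. Write $\overline{\Lambda_h}(X,Y)$ for the value of $\overline{\Lambda_h}$ on $X\times Y$. Summing over the parts $X$ of $V_{b(e)}$ and $Y$ of $V_{b(f)}$, we get
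$$\sum_{X,Y}\rho_e(X)\rho_f(Y)\overline{\Lambda_h}(X,Y)=\frac1{s^2}\sum_{i,j}\phi(i)\psi(j)R_\sigma(i,j)\le\cut{R_\sigma}.$$
If the choice $v_{b(e)}\in X$, $v_{b(f)}\in Y$ results in $e,h,f\notin F$, then the term indexed by $(X,Y)$ is at least $\delta^3p\,\mu(X)\mu(Y)$. Thus
$$\bP(e,h,f\notin F\mid\sigma)\le\frac{\cut{R_\sigma}}{\delta^3p}.$$
The claim follows from \eqref{e:sample}, since $p\le1$.
\end{proof}

\subsection{Proofs of the results in Section \ref{subsec:directed}}

We use the nonincreasing function
\begin{equation}\label{e:lambda}
\lambda(z):=\frac38-\frac z2+\frac12\Big||z|-\frac34\Big|=
\begin{cases}
-z & z\le-3/4,\\
3/4 & -3/4\le z\le0,\\
3/4-z & 0\le z\le3/4,\\
0 & z\ge3/4.
\end{cases}
\end{equation}

\begin{lem}\label{l:kernel}
Let $y:[L]^2\to\bR$ satisfy
\begin{equation}\label{e:cyclic}
y(i,j)+y(j,l)+y(l,i)\le0\qquad\text{for all }i,j,l\in[L],\text{ not necessarily distinct.}
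\end{equation}
If $i,j$ are independent and uniform on $[L]$, then $\bE\big(\lambda(y(i,j))-2y(i,j)\big)\ge9/16$.
\end{lem}

\begin{proof}
Put
$$\eta:=-\bE\,y(i,j),\qquad A(i):=-\frac1L\sum_ly(l,i),\qquad B(j):=\frac1L\sum_ly(j,l).$$
Then $\bE A(i)=\eta$ and $\bE B(j)=-\eta$. Averaging \eqref{e:cyclic} over one, two and three of the indices gives, respectively,
$$y(i,j)\le A(i)-B(j),\qquad A(i)-B(i)+\eta\ge0,\qquad\eta\ge0.$$
The last two inequalities imply that
\begin{equation}\label{e:AB}
\bE|A(i)-B(i)|\le\bE\big(A(i)-B(i)+\eta\big)+\eta=4\eta.
\end{equation}

Let $d(z)$ be the distance from $z$ to $\frac32\bZ$. Let $\Theta=[t,t+\frac34)+\frac32\bZ$, where $t$ is uniform on $[0,\frac32)$ and independent of $i,j$. Thus $\Theta$ is a random half of the circle $\bR/\frac32\bZ$. It contains exactly one of two given real numbers $x,x'$ with probability $\frac43d(x-x')$. Put $a=\bP(A(i)\in\Theta\mid t)$ and $b=\bP(B(i)\in\Theta\mid t)$. By \eqref{e:AB},
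$$\bE|a-b|\le\tfrac43\,\bE\,d\big(A(i)-B(i)\big)\le\tfrac{16}3\eta.$$
Also,
$$a(1-b)+b(1-a)=\tfrac12+\tfrac12(a-b)^2-\tfrac12(a+b-1)^2\le\tfrac12+\tfrac12|a-b|.$$
Let $S=A(i)-B(j)$. Since $i$ and $j$ are independent,
$$\bE\,d(S)=\tfrac34\,\bE\big(a(1-b)+b(1-a)\big)\le\tfrac38+2\eta.$$

The function $d$ is even and $1$-Lipschitz, and $d(3/4)=3/4$. Hence $\big||z|-\frac34\big|\ge\frac34-d(z)$ for all $z$. Using the monotonicity of $\lambda$, formula \eqref{e:lambda} and $\bE S=2\eta$, we conclude that
$$\bE\,\lambda(y(i,j))\ge\bE\,\lambda(S)\ge\frac38-\eta+\frac12\Big(\frac34-\frac38-2\eta\Big)=\frac9{16}-2\eta.$$
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L\ge3$, and let $T$ be a scheme of rate $c$ on $K_L$. Put $y(i,j)=3T_{ij}-1\in[-1,2]$ for $i\ne j$, and put $y(i,i)=-4$. Then \eqref{e:cyclic} holds. For distinct indices it is \eqref{e:scheme}, and otherwise one term is $-4$ and the other two are at most $2$.

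Define
$$\omega(z):=\lambda(z)+2\max\{1-z,0\}.$$
This function is continuous, piecewise linear and nonincreasing, and it vanishes for $z\ge1$. Moreover,
$$\omega(-4)=14,\qquad\int_{-1}^1\omega(z)\,dz=\frac7{32}+\frac9{16}+\frac9{32}+4=\frac{81}{16}.$$
Since $\omega(z)\ge\lambda(z)-2z+2$, Lemma \ref{l:kernel} shows that every outcome of $T$ satisfies
\begin{equation}\label{e:lower}
\frac1{L^2}\sum_{i,j}\omega(y(i,j))\ge\frac{41}{16}.
\end{equation}

For fixed $i\ne j$ and $-1\le z\le1$, condition \eqref{e:rate} gives $\bP(y(i,j)\le z)\le c(1+z)/3$. As $y(i,j)\ge-1$, integration by parts yields
$$\bE\,\omega(y(i,j))=\int_{-1}^1\bP(y(i,j)\le z)\,(-\omega'(z))\,dz
\le\frac c3\int_{-1}^1(1+z)(-\omega'(z))\,dz=\frac c3\int_{-1}^1\omega(z)\,dz=\frac{27c}{16}.$$
Taking expectations in \eqref{e:lower}, we obtain $41/16\le27c/16+14/L$. Therefore
$$\kappa(K_L)\ge\frac{41}{27}-\frac{224}{27L}.$$
Letting $L\to\infty$ gives $\kappa\ge41/27>3/2$. The remaining assertions follow from Theorem \ref{t:general}(ii), applied to $K_L$ with $L$ large.
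\end{proof}

For the upper bound we make an independent random choice at each vertex, as is done in \cite{CGKK, Yuster}. The choice here is a real number, and the thresholds are determined by differences of these numbers.

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $J$ take the values $0,1,\dots,7$ with probabilities $\frac1{12}(3,1,1,1,1,1,1,3)$. Let $U$ be uniform on $[0,1]$ and independent of $J$, and put $X=(J+U)/8$. Let $X'=(J'+U')/8$ be an independent copy of $X$. The density of $X-X'$ is even, is supported on $[-1,1]$, and is linear between consecutive multiples of $1/8$. Its value at $j/8$ is $8\,\bP(J-J'=j)$. For $j=0,1,\dots,8$, these values are
$$\tfrac1{18}\,(24,\,11,\,10,\,9,\,8,\,7,\,6,\,9,\,0).$$
Thus the density is at least $5/9$ on $[-\frac14,\frac14]$ and at most $5/9$ elsewhere. It follows that the function
$$\Psi(z):=\bP(X-X'\le z)-\tfrac59(1+z)$$
attains its maximum over $[-1,\infty)$ at $z=-1$ or at $z=1/4$. We have $\Psi(-1)=0$ and
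$$\Psi(1/4)=\frac12+\frac18\cdot\frac1{18}\Big(\frac{24+11}2+\frac{11+10}2\Big)-\frac{25}{36}=0.$$
Hence $\bP(X-X'\le z)\le\frac59(1+z)$ for all $z\ge-1$.

Assign independent copies $X_v$ of $X$ to the vertices of $D$. For an arc $e$ from $u$ to $v$, put
$$T_e:=\frac{1+X_u-X_v}k\in[0,1].$$
These thresholds sum to exactly $1$ along every directed $k$-cycle, and $\bP(T_e\le x)\le5kx/9$ for all $x\ge0$. Let $g$ be an optimal fractional cover of the directed $k$-cycles. The set $\{e\mid g(e)\ge T_e\}$ meets every directed $k$-cycle, and its expected size is at most $\frac{5k}9\tau_k^*(D)$. This proves the first assertion, and the second follows from Proposition \ref{p:ny}. For $k=3$ and $D=K_L$, the vector $T$ is a scheme of rate $5/3$, so $\kappa\le5/3$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHK} R. Aharoni, R. Holzman and M. Krivelevich, \emph{On a theorem of Lov\'asz on covers in $r$-partite hypergraphs}. Combinatorica, 16, 149--174, 1996.

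\bibitem{BK} J. D. Baron and J. Kahn, \emph{Tuza's conjecture is asymptotically tight for dense graphs}. Combin. Probab. Comput., 25, 645--667, 2016.

\bibitem{CV} R. Carr and S. Vempala, \emph{Randomized metarounding}. Random Structures Algorithms, 20, 343--352, 2002.

\bibitem{CGKK} J. W. Cooper, A. Grzesik, A. Kabela and D. Kr\'al', \emph{Packing and covering directed triangles asymptotically}. European J. Combin., 101, 103462, 2022.

\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}. Combinatorica, 19, 175--220, 1999.

\bibitem{HK} P. E. Haxell and Y. Kohayakawa, \emph{Packing and covering triangles in tripartite graphs}. Graphs Combin., 14, 1--10, 1998.

\bibitem{HR} P. E. Haxell and V. R\"odl, \emph{Integer and fractional packings in dense graphs}. Combinatorica, 21, 13--38, 2001.

\bibitem{Lovasz} L. Lov\'asz, \emph{On minimax theorems of combinatorics} (in Hungarian). Mat. Lapok, 26, 209--264, 1975.

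\bibitem{Lbook} L. Lov\'asz, Large networks and graph limits. American Mathematical Society, 2012.

\bibitem{MPT} J. McDonald, G. J. Puleo and C. Tennenhouse, \emph{Packing and covering directed triangles}. Graphs Combin., 36, 1059--1063, 2020.

\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, \emph{Simple proof of the existence of restricted Ramsey graphs by means of a partite construction}. Combinatorica, 1, 199--202, 1981.

\bibitem{NY} Z. Nutov and R. Yuster, \emph{Packing directed cycles efficiently}. Discrete Appl. Math., 155, 82--91, 2007.

\bibitem{Sz} M. Szestopalow, Matchings and covers in hypergraphs. PhD thesis, University of Waterloo, 2016.

\bibitem{Tuza} Zs. Tuza, \emph{A conjecture on triangles of graphs}. Graphs Combin., 6, 373--380, 1990.

\bibitem{Yuster} R. Yuster, \emph{Packing and covering a given directed graph in a directed graph}. SIAM J. Discrete Math., 38, 43--54, 2024.

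\end{thebibliography}

\end{document}
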